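\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb R}
\def\p{\partial}
\def\hat{\widehat}
\def\tilde{\widetilde}
\def\vol{\mathcal V}

\title[Locating an inclusion from volumes]{Locating an inclusion from the volumes of domains of influence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oksanen showed that when a domain of influence on a Riemannian surface advances a time $\epsilon$ past its first contact with a fast inclusion, its volume falls short of the background volume by at least a constant times $\epsilon^{3/2}$. He deduced that boundary measurements for the wave equation give the distance from each boundary point to the inclusion, if the background is either known or simple. We give short proofs of both results. The volume estimate follows from the areas of two thin lenses around the interface, and no smoothness of the domain of influence is needed. For an unknown background, an integration in one parameter replaces the original transversality argument.
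\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $(\hat M,g)$ be a smooth, complete, connected Riemannian surface. Let $M\subset\hat M$ and $\Sigma\subset M^{int}$ be compact domains with smooth non-empty boundaries, with $M$ connected. The metric $g$ describes a background medium and $\Sigma$ is an inclusion where waves travel faster: given $c\in C^\infty(\Sigma)$ with $c>1$, the actual medium has the metric
\[
\tilde g=c^{-2}g\quad\text{on }\Sigma,\qquad \tilde g=g\quad\text{on }M\setminus\Sigma.
\]
A boundary source $f$ generates the wave $u=u^f$ solving
\begin{equation}\label{wave}
\begin{aligned}
&\p_t^2u-\Delta_{\tilde g}u=0&&\text{in }(0,\infty)\times M,\\
&\p_\nu u=f&&\text{on }(0,\infty)\times\p M,\\
&u=\p_tu=0&&\text{at }t=0,
\end{aligned}
\end{equation}
where $\nu$ is the exterior unit normal. The problem is to locate $\Sigma$ from the Neumann-to-Dirichlet operator
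\[
\Lambda_{2T}f=u^f|_{(0,2T)\times\p M},\qquad f\in C_0^\infty((0,2T)\times\p M).
\]
Oksanen \cite{O} solved it by means of volumes of domains of influence. The purpose of this paper is to give simpler proofs of his two main theorems.

Write $d$, $\tilde d$ and $\hat d$ for the distances of $(M,g)$, $(M,\tilde g)$ and $(\hat M,g)$, and $m$ and $\tilde m$ for the volume measures of $g$ and $\tilde g$. The domain of influence of $\tau:\p M\to\R$ in the background is
\[
M(\tau)=\{x\in M;\ d(x,y)\le\tau(y)\text{ for some }y\in\p M\},
\]
and $\tilde M(\tau)$ is defined likewise with $\tilde d$. Put $\vol(\tau)=m(M(\tau))$ and $\tilde\vol(\tau)=\tilde m(\tilde M(\tau))$. The \emph{volume data} are the numbers
\begin{equation}\label{data}
\tilde\vol(\tau),\qquad \tau\in C(\p M),\quad 0\le\tau\le T.
\end{equation}

\begin{theorem}\label{thm_main}
If $\tau:\p M\to\R$ is such that $M(\tau)$ meets $\Sigma$ but not $\Sigma^{int}$, then
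\[
\liminf_{\epsilon\to0+}\frac{\vol(\tau+\epsilon)-\tilde\vol(\tau+\epsilon)}{\epsilon^{3/2}}>0.
\]
\end{theorem}

This is \cite[Theorem 1]{O} without the assumption, made there, that $M(\tau)$ is a smooth manifold with boundary near $\Sigma$.

For the application, put $r_\Sigma(y)=d(y,\Sigma)$ for $y\in\p M$, and define as in \cite{O}
\begin{align*}
H_{\p M}(\Sigma)&=\{x\in M;\ \hat d(y,x)\ge\hat d(y,\Sigma)\text{ for all }y\in\p M\},\\
\mathcal B_{\p M}(\Sigma)&=\{(y,\eta);\ y\in\p M,\ \eta\in T_yM,\ |\eta|_g<r_\Sigma(y)\}.
\end{align*}
The first set contains $\Sigma$ and is called its \emph{boundary distance hull}.

\begin{definition}
We call $(M,g)$ \emph{simple} when it is simply connected, free of conjugate points, and has strictly convex boundary.
\end{definition}

In the simple case we follow the convention of \cite{O} and form the hull with $d$ in place of $\hat d$. The next statement is \cite[Theorem 2]{O}.

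\begin{theorem}\label{thm_summary}
The volume data \eqref{data} can be computed from $(\p M,g|_{\p M})$ and $\Lambda_{2T}$. Suppose in addition that $T>\max r_\Sigma$.
\begin{itemize}
\item[(i)] If $(M,g)$ is simple, though unknown, then $\mathcal B_{\p M}(\Sigma)$ can be reconstructed from \eqref{data}, and $H_{\p M}(\Sigma)=M\setminus\exp(\mathcal B_{\p M}(\Sigma))$.
\item[(ii)] If $(\hat M,g)$ is known and has no boundary, then $H_{\p M}(\Sigma)$ can be reconstructed from \eqref{data}.
\end{itemize}
\end{theorem}

Several ideas below come from \cite{O}. Paths are split where they first hit $\Sigma$. The inclusion stretches the domain of influence by $c$ in the normal direction, and this loses against the factor $c^{-2}$ in the measure. An unknown background is eliminated by taking a second difference in the radius.

There are two main simplifications. First, \cite{O} proves Theorem \ref{thm_main} through five lemmas, a local theorem and a partition of unity, with separate estimates on the two sides of $\p\Sigma$. We use one global fact, that the square root of the arrival time is Lipschitz along $\p\Sigma$. It confines the whole effect of the inclusion to an explicit lens, and it also gives the exponent $3/2$. Second, the volume of a ball is not smooth in the radius when the sphere is tangent to $\p M$. In \cite{O} this is overcome by adding a boundary layer of generic thickness, which requires the transversality theorem and an analysis of the moving intersection points. We integrate over the thickness instead. The result is the integral over the ball of a weight vanishing on $\p M$, and its regularity is evident in polar coordinates.

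The computation of the volumes belongs to Belishev's boundary control method \cite{B,KKL}. It was introduced in \cite{O11} and streamlined in \cite{O13}, and our Section \ref{sec_volumes} follows these papers. The latter treats sound-hard obstacles in a known background; such an obstacle can only shrink a domain of influence, so the competition behind Theorem \ref{thm_main} does not arise. The volume differences that we integrate are those of the wave caps of \cite{HKO}. Other time domain approaches to discontinuous media include the enclosure method \cite{I} and scattering control \cite{CHKU}; see also the uniqueness theorem \cite{KK}. Unique continuation through an interface is treated in \cite{KK,O,SU}, and quantitatively in \cite{F}. We do not rely on these results. The appendix derives what we need from Tataru's theorem for smooth metrics, without the study of shortest paths of $\tilde g$ made in \cite{O}.

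\section{Detecting the inclusion from the volume data}\label{sec_detection}

Let $\tau:\p M\to\R$ be bounded above. As in \cite{O11}, we describe the domains of influence by the arrival times
\[
\rho(x)=\inf_{y\in\p M}\big(d(x,y)-\tau(y)\big),\qquad
\tilde\rho(x)=\inf_{y\in\p M}\big(\tilde d(x,y)-\tau(y)\big).
\]
They are $1$-Lipschitz for $d$ and $\tilde d$, respectively. Since $\tilde d\le d\le(\max c)\,\tilde d$, we have $\tilde\rho\le\rho$.

If $0<a<d(x,\p M)$, then every path from $\p M$ to $x$ crosses the sphere of radius $a$ about $x$. Hence a minimum point $p$ of $\rho$ on this sphere satisfies
\begin{equation}\label{back}
d(p,x)=a,\qquad\rho(p)=\rho(x)-a.
\end{equation}
The same holds for $\tilde d$ and $\tilde\rho$. So neither function has zero differential at any point of $M^{int}$. The differential of a Lipschitz function exists and vanishes almost everywhere on each level set \cite[Section 3.1]{EG}. Therefore the level sets are null, and
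\begin{equation}\label{sublevel}
M(\tau+r)=\{\rho<r\},\qquad\tilde M(\tau+r)=\{\tilde\rho<r\}\qquad\text{up to null sets.}
\end{equation}

Section \ref{sec_distance} needs Theorem \ref{thm_main} with a weight, so we include one. Let $\psi\ge0$ be Lipschitz on $M$ and strictly positive on $\p\Sigma$. Put $m_\psi=\psi m$, $\tilde m_\psi=\psi\tilde m$ and
\[
D(r)=m_\psi(M(\tau+r))-\tilde m_\psi(\tilde M(\tau+r)).
\]

\begin{theorem}\label{thm_weight}
Let $r_0=\min_\Sigma\rho$. Then $D(r)=0$ for $r\le r_0$, and there is $\kappa>0$ such that $D(r_0+\epsilon)\ge\kappa\epsilon^{3/2}$ for all small $\epsilon>0$.
\end{theorem}

Theorem \ref{thm_main} is the case $\psi=1$. Indeed, its hypothesis implies that $\tau$ is bounded above, that $\rho\le0$ somewhere on $\Sigma$, and that $\rho\ge0$ on $\Sigma^{int}$. Thus $r_0=0$.

The proof uses one lemma. It combines Calabi's upper barrier for a distance function \cite{Ca} with the discriminant argument behind Glaeser's inequality \cite{G}; see \cite{CD} for that inequality for semiconcave functions.

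\begin{lemma}\label{lem_root}
Suppose that $\rho\ge0$ on $\p\Sigma$. There is $A>0$ such that every smooth unit speed curve $\gamma:\R\to\p\Sigma$ satisfies
\[
\sqrt{\rho(\gamma(t))}\le\sqrt{\rho(\gamma(0))}+A|t|,\qquad t\in\R.
\]
\end{lemma}

\begin{proof}
Fix $a>0$ with $2a$ smaller than $d(\Sigma,\p M)$ and than the injectivity radius of $g$ on $\p\Sigma$. Let $p$ be given by \eqref{back} for $x=\gamma(0)$. The function $\phi(t)=d(p,\gamma(t))-a$ is $1$-Lipschitz and vanishes at $0$. For $|t|\le a/2$ it is smooth, and by compactness $\phi''$ is bounded there independently of $\gamma$ and $p$. Put $b=\phi'(0)$. For $|t|\ge a/2$ we have $\phi(t)-bt\le2|t|\le4t^2/a$. Thus $\phi(t)\le bt+A^2t^2$ on $\R$ with a uniform $A$, and
\[
0\le\rho(\gamma(t))\le\rho(p)+d(p,\gamma(t))\le\rho(x)+bt+A^2t^2,\qquad t\in\R.
\]
The last polynomial is non-negative, so $|b|\le2A\sqrt{\rho(x)}$. It is therefore at most $(\sqrt{\rho(x)}+A|t|)^2$.
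\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weight}]
Adding a constant to $\tau$, we may assume that $r_0=0$. If $\tilde\rho(x)<r$, then some $y\in\p M$ is joined to $x$ by a path of $\tilde g$-length less than $\tau(y)+r$. This path either avoids $\Sigma$ or has a first point $z$ in $\Sigma$. Accordingly,
\begin{itemize}
\item[(a)] $x\notin\Sigma$ and $\rho(x)<r$, or
\item[(b)] $\rho(z)+\tilde d(z,x)<r$ for some $z\in\p\Sigma$.
\end{itemize}
For $r\le0$ case (b) is impossible. Then $\{\tilde\rho<r\}=\{\rho<r\}\subset M\setminus\Sigma$, and $D(r)=0$.

Now let $r=\epsilon>0$ be small. In a collar of $\p\Sigma$ use the normal coordinates $(y,s)$ of $g$, where $y\in\p\Sigma$ and $s$ is the signed distance to $\p\Sigma$, positive inside $\Sigma$. Put $h(y)=\max(\epsilon-\rho(y),0)\le\epsilon$ and $\lambda=1+C\sqrt\epsilon$, and consider the two lenses
\[
L=\{|s|<h(y)\}\quad\subset\quad\tilde L=\{-\lambda h(y)\le s\le\lambda c(y)h(y)\}.
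\]
Since $\rho$ is $1$-Lipschitz, $L\subset\{\rho<\epsilon\}$.

We claim that, for a large enough constant $C$, every $x$ satisfying (b) lies in $\tilde L$. Put $\ell=\tilde d(z,x)$. Both $\ell$ and $\rho(z)$ are less than $\epsilon$. Hence $x=(y,s)$ is in the collar, and $y$ is joined to $z$ by an arc of $\p\Sigma$ of length $O(\ell)$. By Lemma \ref{lem_root} and (b),
\[
\rho(y)\le\big(\sqrt{\rho(z)}+O(\ell)\big)^2\le\rho(z)+O(\sqrt\epsilon)\,\ell<\epsilon-\big(1-O(\sqrt\epsilon)\big)\ell,
\]
so $\ell\le(1+O(\sqrt\epsilon))h(y)$. Next, a path from $z$ to $x$ of $\tilde g$-length less than $\epsilon$ stays within $O(\epsilon)$ of $y$. After its last visit to $\p\Sigma$ it remains on the side of $x$ and covers a $g$-length of at least $|s|$. Hence $-\ell\le s\le(c(y)+O(\epsilon))\ell$, and the claim follows.

By the claim, the points of $\{\tilde\rho<\epsilon\}\setminus\tilde L$ satisfy (a). They belong to $\{\rho<\epsilon\}\setminus L$ and lie outside $\Sigma$, where the two measures agree. Therefore
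\[
D(\epsilon)\ge m_\psi(L)-\tilde m_\psi(\tilde L).
\]
On the lenses $dm_\psi=(1+O(\epsilon))\psi(y)\,ds\,dy$, with $dy$ the arc length, and $d\tilde m_\psi$ has the additional factor $c(y)^{-2}+O(\epsilon)$ where $s>0$. Integration in $s$ gives
\[
D(\epsilon)\ge\int_{\p\Sigma}\big(2-(1+c\cdot c^{-2})-O(\sqrt\epsilon)\big)\psi h\,dy
=\int_{\p\Sigma}\Big(1-\frac1c-O(\sqrt\epsilon)\Big)\psi h\,dy.
\]
For small $\epsilon$ the coefficient of $h$ is bounded below by a positive constant. Finally, $\rho$ has no local minimum in $\Sigma^{int}$ by \eqref{back}, so it vanishes at a point of $\p\Sigma$. By Lemma \ref{lem_root}, $h\ge\epsilon/2$ on the arc of length $\sqrt{2\epsilon}/A$ centred at that point. This proves the theorem.
\end{proof}

\section{The distance to the inclusion}\label{sec_distance}

Fix $x\in\p M$. We give one formula for its distance to $\Sigma$ for each kind of background.

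\begin{theorem}\label{thm_known}
Suppose that $\hat M$ has no boundary, and let $\tau_r(y)=\max(r-\hat d(x,y),0)$. Then
\[
\hat d(x,\Sigma)=\inf\{r>0;\ \tilde\vol(\tau_r)\ne\vol(\tau_r)\}.
\]
\end{theorem}

\begin{theorem}\label{thm_unknown}
Suppose that $(M,g)$ is simple, and let $d_\p$ be the distance along the closed curve $\p M$. Put $\tau_{r,\sigma}(y)=\max(r-d_\p(x,y),\sigma)$ and
\[
W(r)=\int_0^r\big(\tilde\vol(\tau_{r,\sigma})-\tilde\vol(\sigma)\big)\,d\sigma.
\]
Then $d(x,\Sigma)$ is the smallest $r>0$ for which
\begin{equation}\label{test}
\lim_{\epsilon\to0+}\frac{W(r+\epsilon)-2W(r)+W(r-\epsilon)}{\epsilon^2}=-\infty.
\end{equation}
\end{theorem}

These imply parts (i) and (ii) of Theorem \ref{thm_summary}. Indeed, $\hat d(x,\Sigma)\le r_\Sigma(x)<T$, so only radii $r<T$ are needed, and then all the values of $\tilde\vol$ above are among the data \eqref{data}. The numbers $\hat d(x,\Sigma)$ determine $H_{\p M}(\Sigma)$ when $g$ is known, and $r_\Sigma$ determines $\mathcal B_{\p M}(\Sigma)$. On a simple surface $\exp_x$ is a diffeomorphism from its domain onto $M$, and $d(x,\exp_x\eta)=|\eta|_g$; see \cite[Section 3.8]{PSU}. Thus $\exp(\mathcal B_{\p M}(\Sigma))$ is the union of the balls $\{d(x,\cdot)<r_\Sigma(x)\}$, $x\in\p M$, which is the complement of the hull.

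\begin{proof}[Proof of Theorem \ref{thm_known}]
Take $\tau=-\hat d(x,\cdot)$, so that $\rho(z)=\inf_y(\hat d(x,y)+d(y,z))$. The triangle inequality gives $\rho(z)\ge\hat d(x,z)$. The reverse inequality holds because a path in $\hat M$ from $x$ to $z\in M$ stays in $M$ after its last point $y$ on $\p M$. Hence $r_0=\hat d(x,\Sigma)$. Passing from $\tau+r$ to its positive part $\tau_r$ changes the domains of influence only within $\p M$. Now apply Theorem \ref{thm_weight} with $\psi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_unknown}]
Take $\tau=-d_\p(x,\cdot)$ and $\psi=\tilde d(\cdot,\p M)$. Since $\tilde d\le d\le d_\p$ on $\p M$, we have $\rho=d(x,\cdot)$ and $\tilde\rho=\tilde d(x,\cdot)$. In particular $r_0=d(x,\Sigma)$. The integrand of $W(r)$ is the $\tilde m$-measure of $\tilde M(\tau+r)\cap\{\psi>\sigma\}$, and $\psi\le r$ on $\tilde M(\tau+r)$. By Fubini's theorem,
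\[
W(r)=\tilde m_\psi(\tilde M(\tau+r))=W_0(r)-D(r),\qquad W_0(r)=\int_{d(x,\cdot)<r}\psi\,dm.
\]

In polar coordinates at $x$ we have $W_0(r)=\int_0^r\int G(t,\xi)\,d\xi\,dt$, where $\xi$ runs over the inward unit vectors. Here $G(t,\xi)=\psi(\exp_xt\xi)J(t,\xi)$ until the geodesic leaves $M$, and $G=0$ afterwards. The Jacobian $J$ and its derivative $\p_tJ$ are bounded, by the Jacobi equation. The weight $\psi$ is Lipschitz and vanishes at the exit point. So $G$ is Lipschitz in $t\in[0,\infty)$, uniformly in $\xi$. Thus $W_0'$ is Lipschitz and the second differences of $W_0$ are $O(\epsilon^2)$.

By Theorem \ref{thm_weight}, the quotient in \eqref{test} stays bounded if $r<r_0$, and is at most $O(1)-\kappa\epsilon^{-1/2}$ if $r=r_0$.
\end{proof}

\section{The direct problem}\label{sec_direct}

It remains to compute the volume data from $\Lambda_{2T}$. Functions are real valued, $(\cdot,\cdot)$ is the inner product of $L^2(M;\tilde m)$, and $dS$ is the arc length on $\p M$. Write $\tilde m=qm$, so that $q=c^{-2}$ on $\Sigma$ and $q=1$ elsewhere. In two dimensions the Dirichlet form is conformally invariant:
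\[
Q(u,v)=\int_M\langle du,dv\rangle_{\tilde g}\,d\tilde m=\int_M\langle du,dv\rangle_g\,dm,\qquad u,v\in H^1(M).
\]
Hence $\Delta_{\tilde g}=q^{-1}\Delta_g$. By elliptic regularity for the smooth metric $g$, the self-adjoint operator $P=-\Delta_{\tilde g}$ defined by $Q$ has the domain $\{u\in H^2(M);\ \p_\nu u=0\}$.

Let $f\in C_0^\infty((0,\infty)\times\p M)$. Subtract from $u$ a function in $C_0^\infty((0,\infty)\times(M\setminus\Sigma))$ with normal derivative $f$. Then \eqref{wave} becomes $\p_t^2w+Pw=F$ with $F\in C_0^\infty((0,\infty);L^2(M))$. By Duhamel's formula, $w$ and $Pw=F-\p_t^2w$ are smooth in $t$ with values in $L^2(M)$. So $u^f\in C^\infty([0,\infty);H^2(M))$, and
\begin{equation}\label{weak}
(\p_t^2u^f(t),v)+Q(u^f(t),v)=\int_{\p M}f(t)v\,dS,\qquad v\in H^1(M).
\end{equation}

From now on $\tau\in C(\p M)$ and $0\le\tau\le T$. Consider the open set
\[
S(\tau)=\{(t,y)\in\R\times\p M;\ T-\tau(y)<t<T\}.
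\]
The usual energy argument gives the finite speed of propagation.

\begin{lemma}\label{lem_speed}
If $f\in C_0^\infty(S(\tau))$, then $u^f(T)=0$ almost everywhere outside $\tilde M(\tau)$.
\end{lemma}

\begin{proof}
Put $u=u^f$, $e=|\p_tu|^2+|du|_{\tilde g}^2$ and $\chi(t,x)=\max(\tilde\rho(x)+T-t,0)$. Since $\tilde\rho\le-\tau$ on $\p M$, the function $\chi$ vanishes on $S(\tau)$. Moreover $|d\tilde\rho|_{\tilde g}\le1$ almost everywhere. Taking $v=\chi\p_tu$ in \eqref{weak}, we get
\[
\frac{d}{dt}\int_M\chi e\,d\tilde m=-\int_{\{\chi>0\}}\big(e+2\p_tu\,\langle du,d\tilde\rho\rangle_{\tilde g}\big)\,d\tilde m\le0.
\]
As $e=0$ at $t=0$, it follows that $\p_tu=0$ on $(0,T)\times\{\tilde\rho>0\}$. Now use \eqref{sublevel}.
\end{proof}

\section{Computing the volumes}\label{sec_volumes}

Let $f,k\in C_0^\infty(S(\tau))$. By \eqref{weak}, the function $w(t,s)=(u^f(t),u^k(s))$ satisfies
\[
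(\p_t^2-\p_s^2)w=\int_{\p M}\big(f(t)\,\Lambda_{2T}k(s)-\Lambda_{2T}f(t)\,k(s)\big)\,dS=:E(t,s),
\]
and it has zero Cauchy data at $t=0$. D'Alembert's formula gives Blagove\v s\v censki\u\i's identity \cite{Bl}
\begin{equation}\label{blago}
(u^f(T),u^k(T))=\frac12\int_0^T\!\!\int_t^{2T-t}E(t,s)\,ds\,dt,
\end{equation}
and \eqref{weak} with $v=1$ gives
\begin{equation}\label{one}
(u^f(T),1)=\int_0^T\!\!\int_{\p M}(T-t)f\,dS\,dt.
\end{equation}
Choose $f_1,f_2,\ldots\in C_0^\infty(S(\tau))$ with dense span in $L^2(S(\tau))$, and put $u_j=u^{f_j}(T)$.

\begin{lemma}\label{lem_density}
The closed span of the functions $u_j$ is $L^2(\tilde M(\tau))$.
\end{lemma}

The proof is in the appendix. By \eqref{blago} and \eqref{one}, the boundary measurements determine the linear system
\[
\sum_{j=1}^n(u_i,u_j)\,a_j^{(n)}=(u_i,1),\qquad i=1,\dots,n.
\]
It is solvable, and for any solution $\sum_ja_j^{(n)}u_j$ is the orthogonal projection of $1$ onto the span of $u_1,\dots,u_n$. By Lemma \ref{lem_density} these projections converge to the indicator function of $\tilde M(\tau)$. Therefore
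\[
\tilde\vol(\tau)=\lim_{n\to\infty}\sum_{j=1}^na_j^{(n)}(u_j,1),
\]
which completes the proof of Theorem \ref{thm_summary}.

\appendix
\section{Unique continuation through the interface}

We use Tataru's theorem \cite{T} for smooth metrics, in the following global form \cite[Theorem 3.16]{KKL}.

\begin{theorem}\label{thm_tataru}
Let $N$ be a smooth compact connected Riemannian manifold with boundary, with distance $d_N$, and let $\Gamma\subset\p N$ be open and non-empty. Suppose that $v\in H^2((-r,r)\times N)$ solves the wave equation of $N$, and that its Cauchy data $(v,\p_\nu v)$ vanish on $(-r,r)\times\Gamma$. Then $v=0$ on the set where $|t|+d_N(x,\Gamma)<r$.
\end{theorem}

\begin{lemma}\label{lem_uc}
Let $v\in C^\infty(\R;H^2(M))$ solve $\p_t^2v=\Delta_{\tilde g}v$. Let $y\in\p M$ and $r>0$, and suppose that the Cauchy data of $v$ vanish in a neighborhood of $(-r,r)\times\{y\}$ in $\R\times\p M$. Then $v(t,x)=0$ whenever $|t|+\tilde d(x,y)<r$.
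\end{lemma}

\begin{proof}
Cut $M$ along $\p\Sigma$ into finitely many compact connected pieces $N$, each carrying the smooth metric $g$ or $c^{-2}g$. For $x\in N$ let $R_N(x)$ be the supremum of those $r'\in[0,r]$ for which $v$ vanishes on $(-r',r')\times U$ for some neighborhood $U$ of $x$ in $N$. Theorem \ref{thm_tataru} has two consequences. First,
\[
R_N(x')\ge R_N(x)-d_N(x,x'),\qquad x,x'\in N;
\]
if $x$ is an interior point, apply the theorem after removing a small disc around $x$. Second, for $x\in\p N$ the number $R_N(x)$ is unchanged if we require only that the Cauchy data vanish on $(-r',r')\times(U\cap\p N)$.

Since $v(t)\in H^2(M)$, the Cauchy data from the two sides of $\p\Sigma$ vanish together. So the functions $R_N$ agree on $\p\Sigma$ and define one Lipschitz function $R$ on $M$, with $R(y)=r$.

Let $\gamma$ be a piecewise smooth path from $y$ to $x$. For almost every $s$, both $\gamma$ and $R\circ\gamma$ are differentiable at $s$, and $s$ is not an isolated point of any of the sets $\gamma^{-1}(N)$. For such $s$ choose a piece $N$ containing $\gamma(s)$, with $N\subset\Sigma$ if $\gamma(s)\in\Sigma$. As $R_N$ is $1$-Lipschitz, difference quotients taken within $\gamma^{-1}(N)$ give $|(R\circ\gamma)'(s)|\le|\gamma'(s)|_{\tilde g}$. Integrating and minimizing over $\gamma$, we obtain $R(x)\ge r-\tilde d(x,y)$.
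\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_density}]
We use the standard duality argument, cf.\ \cite[Theorem 3.10]{KKL}. By Lemma \ref{lem_speed} it suffices to show that a function $\varphi\in L^2(\tilde M(\tau))$ orthogonal to all $u_j$ is zero. Let $v\in C(\R;H^1(M))\cap C^1(\R;L^2(M))$ solve
\[
\p_t^2v+Pv=0,\qquad v(0)=0,\quad\p_tv(0)=\varphi.
\]
By \eqref{weak}, the derivative of $(\p_tu^f(t),v(T-t))+(u^f(t),(\p_tv)(T-t))$ equals $\int_{\p M}f(t)v(T-t)\,dS$. Hence
\[
0=(u_j,\varphi)=\int_0^T\!\!\int_{\p M}f_j(t)\,v(T-t)\,dS\,dt,\qquad j=1,2,\dots
\]
Since $v$ is odd in $t$, its boundary trace vanishes on $\{|t|<\tau(y)\}$.

Let $v_\delta$ be the convolution of $v$ in time with a mollifier supported in $(-\delta,\delta)$. It solves the same equation, and is smooth in $t$ with values in the domain of $P$. Its Cauchy data vanish on the open set $\{|t|<\tau(y)-\delta\}$. By Lemma \ref{lem_uc}, $v_\delta(t,x)=0$ when $|t|+\tilde\rho(x)<-\delta$. As $\p_tv_\delta(0)\to\varphi$ in $L^2(M)$ when $\delta\to0$, we get $\varphi=0$ on $\{\tilde\rho<0\}$. By \eqref{sublevel}, $\varphi=0$.
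\end{proof}

\end{document}
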